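\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mor}[2]{\langle #1, #2 \rangle}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gdim}{Gdim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\numberwithin{equation}{section}

\title[The Bobi\'nski--Buan classification]%
  {A short proof of the Bobi\'nski--Buan classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Bobi\'nski and Buan have determined the algebras derived equivalent
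to gentle cluster tilted algebras. We give a short and elementary
proof of their results, in which the types $\bbA$ and $\tilde{\bbA}$
are handled together by one lemma on dissected polygons.
\end{abstract}

\maketitle

All algebras in this paper are finite dimensional over an
algebraically closed field $k$. The path algebras of quivers of types
$\bbA$ and $\tilde{\bbA}$ belong to two well known larger classes,
the gentle algebras and the cluster tilted algebras. By~\cite{ABCP},
these classes meet exactly in the cluster tilted algebras of types
$\bbA$ and $\tilde{\bbA}$. The first class is stable under derived
equivalence~\cite{SZ} and the second is not, so it is natural to ask
which algebras are derived equivalent to an algebra lying in both.

Bobi\'nski and Buan~\cite{BoBu} answered this question in terms of
the derived invariant $f_\Lambda$ of Avella-Alaminos and
Geiss~\cite{AAG}. They deduced that $f_\Lambda$ is a complete
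invariant for the algebras in question, that derived equivalent ones
are connected by Brenner--Butler tilts and cotilts, and that the
Gorenstein dimension detects the cluster tilted ones.

Their proof operates on the quiver. It removes branch relations, then
branch arrows and branch triangles, and then free relations, each
time by an induction with its own case distinctions. For the
completeness of $f_\Lambda$ it relies in addition on the
classifications of Buan and Vatne~\cite{BV} and of Bastian~\cite{Ba}.
Bustamante and Gubitosi~\cite{BG} extended the result in type $\bbA$
to $m$-cluster tilted algebras, again by removing relations.

A second route has opened since. Following work on Fukaya
categories~\cite{HKK, LP}, Amiot, Plamondon and Schroll~\cite{APS}
and Opper~\cite{O} classified all gentle algebras up to derived
equivalence. In particular $f_\Lambda$ is complete in genus zero,
and the answer to the above question follows. This route passes
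through a geometric model of the whole derived category and the
homotopy classification of line fields. Nor does it give the
statement on Brenner--Butler tilts: Ni~\cite{N} has shown that
derived equivalent gentle algebras need not be tilting-cotilting
equivalent.

The aim of this paper is to prove all the main results
of~\cite{BoBu} without either of these tools. A gentle algebra is
encoded by a surface glued from polygons, and each boundary segment
has a weight, namely the number of sides of its polygon minus $2$.
The conditions of Bobi\'nski and Buan say that the surface is a disc
or an annulus, that the inner polygons are triangles, and that the
average weight on each boundary component is at most $1$. The cluster
tilted algebras arise when every weight is at most $1$. So all one has
to do is to spread the weights evenly, and we show that a unit of
weight can be passed from a segment to its neighbour by
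Brenner--Butler (co)tilts.

This transfer of weight (Lemma~\ref{lemma_transfer}), together with
the device of keeping one arc of the annulus fixed, is the
contribution of the paper. The language is borrowed. The
correspondence between gentle algebras and dissected surfaces comes
from~\cite{ABCP, HKK, BCS, OPS}. The moves we use are the reflections
of~\cite[Section~2]{BoBu}; in geometric form such moves occur in the
work of Kauer~\cite{K}, Murphy~\cite{M}, Ladkani~\cite{L}, and Chang
and Schroll~\cite{CS}. We prove what we need about them. Beyond basic
tilting theory and the classification of surfaces, the classification
itself depends only on the invariance of $f_\Lambda$ and on the
description of cluster tilted algebras by triangulations.

Sections~\ref{section_gentle}--\ref{section_AAG} translate gentle
algebras, Brenner--Butler tilts and the invariant $f_\Lambda$ into
statements on polygons. Section~\ref{section_cluster} does the same
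for cluster tilted algebras and states the main results, lettered as
in~\cite{BoBu}. The classification is proved in
Section~\ref{section_AB}, and the two complementary theorems in
Sections~\ref{section_D} and~\ref{section_E}. Unexplained notions can
be found in~\cite{ASS, H}.

\section{Gentle algebras and dissections} \label{section_gentle}

Algebras are assumed to be basic and connected, modules are left
modules, and paths are composed from right to left. The set $\bbN$
contains $0$. An algebra is \emph{gentle} if it is given by a quiver
$\Delta$ and a set $R$ of zero relations of length $2$ with the
following properties. At most two arrows start and at most two arrows
terminate at each vertex. Each arrow can be extended, on either side,
in at most one way to a path in $R$ and in at most one way to a path
of length $2$ outside $R$.

Let $S$ be a compact connected oriented surface with non-empty
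boundary and with finitely many marked points, all lying on the
boundary and at least one on each boundary component. They divide the
boundary into \emph{boundary segments}. A \emph{dissection} $D$ of
$S$ is a non-empty finite set of non-crossing arcs between marked
points which cut $S$ into polygons, called \emph{cells}, each having
at most one boundary segment among its sides. A cell is \emph{inner}
if all its sides are arcs. The \emph{weight} $\ell (s) \in \bbN$ of a
boundary segment $s$ is the number of sides of its cell minus $2$.
Dissections are considered up to orientation preserving
homeomorphism.

Each arc has two \emph{ends}. The ends at a given marked point are
linearly ordered anticlockwise, and the notation $h \leq h'$ always
implies that $h$ and $h'$ lie at the same marked point. We associate
with $D$ a gentle algebra $\Lambda (D)$. Its vertices are the arcs.
Each pair $h < h'$ of consecutive ends, that is, each corner of a
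cell between two arcs, gives an arrow from the arc of $h'$ to the arc
of $h$. Two composable arrows form a relation if they meet the middle
arc at different ends, that is, if they are consecutive corners of a
cell.

Let $P_x$ be the indecomposable projective module at an arc $x$, and
write $P_h := P_x$ for an end $h$ of $x$. For $h \leq h'$ the corners
between $h$ and $h'$ form a path, which defines a map $\mor{h}{h'}
\colon P_h \to P_{h'}$. The identities and the maps $\mor{h}{h'}$
with $h < h'$ form bases of the spaces $\Hom (P_x, P_y)$. If $h < h'$
and $g < g'$, where $h'$ and $g$ are ends of the same arc, then
\begin{equation} \label{eq_rule}
\mor{g}{g'} \circ \mor{h}{h'} =
\begin{cases}
\mor{h}{g'} & \text{if $g = h'$},
\\
0 & \text{otherwise}.
\end{cases}
\end{equation}

The next fact is well known~\cite{BCS, OPS}.

\begin{lemma}
Every gentle algebra is isomorphic to $\Lambda (D)$ for some
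dissection $D$.
\end{lemma}

\begin{proof}
Give each vertex $x$ of $\Delta$ two sides. By gentleness, the arrows
at $x$ can be attached to them so that each side has at most one
incoming and at most one outgoing arrow, and an incoming and an
outgoing arrow form a relation exactly when they are on the same
side. The arrows then link the sides into chains and cycles. Close
each chain with a boundary segment and regard the resulting cycles as
oriented polygons, with the arrows as corners. Glue the two sides of
each $x$ compatibly with the orientations. The corners around a point
of the glued surface form a path without relations. As the algebra is
finite dimensional, this path does not close up, so all vertices of
the polygons lie on the boundary.
\end{proof}

\section{Rotations and Brenner--Butler tilting modules}
\label{section_tilting}

Let $S_x$ be the simple module at a vertex $x$ of an algebra
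$\Lambda$, and let $\tau$ be the Auslander--Reiten translation. If
\[
T := \tau^{-1} S_x \oplus \bigoplus_{w \neq x} P_w
\]
is a tilting module, then we call $\End (T)^{\op}$ a \emph{BB-tilt}
of $\Lambda$, after Brenner and Butler~\cite{BB}. A \emph{BB-cotilt}
of $\Lambda$ is the opposite of a BB-tilt of $\Lambda^{\op}$. Two
algebras connected by a finite sequence of these operations are
\emph{BB-equivalent}. They are then derived equivalent~\cite{H}.

Let $D$ be a dissection whose inner cells are triangles, and let $x$
be an arc lying between two different cells $F$ and $G$. Denote the
endpoints of $x$ by $v$ and $v_1$ (they may coincide). Assume that at
$v_1$ the arc $x$ is followed by an arc $y$, which is a side of $F$
and leads to $v_2$. We define the \emph{rotation} of $x$ in two
situations.
\begin{enumerate}

\item[(R1)]
At $v$ the arc $x$ is followed by an arc $z$, which is a side of $G$
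and leads to $u$. We slide the two ends of $x$ along $y$ and $z$ to
$v_2$ and $u$. The cells $F$ and $G$ exchange the sides $y$ and $z$,
so \emph{no weight changes}.

\item[(R2)]
There is no other end at $v$, so $F$ and $G$ contain the two boundary
segments at $v$. We slide only the end at $v_1$, along $y$ to $v_2$.
The side $y$ passes from $F$ to $G$, so \emph{one unit of weight
passes from the segment in $F$ to the segment in $G$}.

\end{enumerate}
In the pictures the new arc is dashed, the boundary is thick, and
dotted lines stand for the remaining sides.
\begin{center}
\begin{tikzpicture}[scale=1.15, font=\small]
\begin{scope}
  \draw (0,0) -- (0,2) node[pos=0.25, right] {$x$};
  \draw (0,2) -- (1.5,1.6) node[midway, above] {$y$};
  \draw (0,0) -- (-1.5,0.4) node[midway, below] {$z$};
  \draw[dashed] (-1.5,0.4) -- (1.5,1.6);
  \draw[dotted, thick] (1.5,1.6) to[bend left=45] (0,0);
  \draw[dotted, thick] (-1.5,0.4) to[bend left=45] (0,2);
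  \fill (0,0) circle (1.5pt) node[below] {$v$};
  \fill (0,2) circle (1.5pt) node[above] {$v_1$};
  \fill (1.5,1.6) circle (1.5pt) node[right] {$v_2$};
  \fill (-1.5,0.4) circle (1.5pt) node[left] {$u$};
  \node at (0.8,0.8) {$F$};
  \node at (-0.7,1.25) {$G$};
  \node at (0,-0.8) {(R1)};
\end{scope}
\begin{scope}[xshift=5.3cm]
  \draw[very thick] (-1.7,0) -- (1.7,0);
  \draw (0,0) -- (0,2) node[midway, left] {$x$};
  \draw (0,2) -- (1.5,1.6) node[midway, above] {$y$};
  \draw[dashed] (0,0) -- (1.5,1.6);
  \draw[dotted, thick] (1.5,1.6) to[bend left=20] (1.7,0);
  \draw[dotted, thick] (-1.7,0) to[bend left=35] (0,2);
  \fill (0,0) circle (1.5pt) node[below] {$v$};
  \fill (0,2) circle (1.5pt) node[above] {$v_1$};
  \fill (1.5,1.6) circle (1.5pt) node[right] {$v_2$};
  \fill (-1.7,0) circle (1.5pt);
  \fill (1.7,0) circle (1.5pt);
  \node at (1.2,0.55) {$F$};
  \node at (-0.9,0.65) {$G$};
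  \node at (0,-0.8) {(R2)};
\end{scope}
\end{tikzpicture}
\end{center}
In both cases we get a dissection $D'$ of the same marked surface,
and its inner cells are again triangles. The following computation is
standard (compare~\cite{BoBu, CS}).

\begin{proposition} \label{prop_rotation}
The algebra $\Lambda (D')$ is a BB-tilt of $\Lambda (D)$.
\end{proposition}

\begin{proof}
Let $I$ be the set of the ends of $x$ which slide; an end of $x$
outside $I$ is alone at its marked point. For $a \in I$ let $a^+$ be
the next end after $a$, and let $a^*$ be the other end of the arc of
$a^+$. This arc is not $x$, as $F \neq G$. In $D'$ the end $a$ comes
directly after $a^*$, and the other ends are ordered as in $D$.

Put $E := \bigoplus_{a \in I} P_{a^+}$ and let $\varphi \colon P_x
\to E$ have the components $\mor{a}{a^+}$. Let $\pi \colon E \to X$
be the cokernel of $\varphi$, with components $\pi_a \colon P_{a^*} =
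P_{a^+} \to X$. The components of $\varphi$ are given by all the
arrows terminating at $x$, so $X = \tau^{-1} S_x$. For every arc $w$
we read off from~\eqref{eq_rule}:
\begin{enumerate}

\item[(i)]
$\Hom (P_w, \varphi)$ is injective. If $w \neq x$, then its cokernel
has a basis given by the maps $\mor{h}{a^*}$ into the $a$-th summand
of $E$, where $a \in I$ and $h \leq a^*$ is an end of $w$.

\item[(ii)]
The image of $\Hom (\varphi, P_w)$ consists of all non-isomorphisms
$P_x \to P_w$. Its kernel has a basis given by the maps
$\mor{a^*}{h}$ on the $a$-th summand of $E$, where $a \in I$ and $h >
a^*$ is an end of $w$.

\end{enumerate}
By~(i), the sequence $0 \to P_x \to E \to X \to 0$ is exact. By~(ii),
$\Ext^1 (X, P_w) = 0$ for $w \neq x$, and $\Ext^1 (X, P_x) \simeq k$.
Moreover $\Ext^1 (X, X)$ is a quotient of $\Ext^1 (X, E) = 0$. Hence
$T = X \oplus \bigoplus_{w \neq x} P_w$ is a tilting module.

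We now assign a map to each pair of ends which is ordered in $D'$ and
involves $x$. For $a, b \in I$ and an end $h$ not belonging to $x$,
define
\begin{align*}
\mor{h}{a}' & \colon P_h \to X, & \mor{h}{a}' & := \pi_a \circ
\mor{h}{a^*} && \text{if $h \leq a^*$},
\\
\mor{a}{h}' & \colon X \to P_h, & \mor{a}{h}' \circ \pi_b & :=
\delta_{a, b} \mor{a^*}{h} && \text{if $a^* < h$},
\\
\mor{a}{b}' & \colon X \to X, & \mor{a}{b}' & := \pi_b \circ
\mor{a}{b^*}' && \text{if $a^* < b^*$}.
\end{align*}
By~(i) and~(ii), the first two families are bases of the spaces $\Hom
(P_w, X)$ and $\Hom (X, P_w)$ for $w \neq x$. In the exact sequence
\[
\Hom (X, P_x) \to \Hom (X, E) \to \End (X) \to \Ext^1 (X, P_x) \to 0
\]
the second term has a basis formed by those maps $\mor{a}{b^+}'$ and
$\mor{a}{b^*}'$ which are defined, taken into the $b$-th summand.
By~(ii), the maps $\mor{a}{b^+}'$ span the image of the first term.
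So the identity and the third family form a basis of $\End (X)$.

Finally, $\pi \circ \varphi = 0$ gives $\pi_a \circ \mor{h}{a^+} = 0$
for all $h < a$. By this equality, the definitions
and~\eqref{eq_rule}, the new maps and the old maps between the $P_w$,
$w \neq x$, compose according to the rule~\eqref{eq_rule} for $D'$.
Thus $\End (T)^{\op} \simeq \Lambda (D')$.
\end{proof}

Reversing the orientation of $S$ replaces $\Lambda (D)$ by its
opposite. Hence the mirror images of (R1) and (R2) give BB-cotilts.
By a \emph{move} we mean a rotation or the mirror image of one. Every
move is undone by a move, and dissections connected by moves have
BB-equivalent algebras.

\section{The invariant of Avella-Alaminos and Geiss}
\label{section_AAG}

The function $f_\Lambda \colon \bbN^2 \to \bbN$ of a gentle algebra
$\Lambda$ is computed in~\cite{AAG} by passing alternately through
permitted threads (maximal paths without relations) and forbidden
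threads (maximal paths in which any two consecutive arrows form a
relation), certain trivial paths included. Each closed tour
contributes the pair formed by the number and the total length of its
forbidden threads. Each cycle of length $q$ with full relations
contributes the pair $(0, q)$. The function $f_\Lambda$ counts these
pairs.

For $\Lambda = \Lambda (D)$ the permitted threads are the marked
points, the forbidden threads are the boundary segments, with length
equal to weight, and the tours are the boundary components. For a
boundary component $B$ let $p_B > 0$ be the number of its segments
and $q_B$ the sum of their weights. Writing $[p, q]$ for the
characteristic function of the point $(p, q)$, we thus have
\begin{equation} \label{eq_f}
f_{\Lambda (D)} = \sum_B [p_B, q_B] + \sum_{\text{$F$ inner cell}}
[0, \text{number of sides of $F$}];
\end{equation}
see also~\cite[Theorem~6.1]{OPS}. We need the following
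result~\cite[Theorem~A]{AAG}.

\begin{theorem} \label{theorem_AAG}
Derived equivalent gentle algebras have the same function $f$.
\end{theorem}

Two forms of this function will be of interest:
\begin{gather}
m \cdot [0, 3] + [p + m + 2, p], \label{form_A}
\\
(m_1 + m_2) \cdot [0, 3] + [p + m_1, p] + [q + m_2, q].
\label{form_B}
\end{gather}
Here all parameters belong to $\bbN$, and in~\eqref{form_B} we
require $p + m_1 > 0$ and $q + m_2 > 0$.

\begin{proposition} \label{prop_forms}
Let $D$ be a dissection of $S$. Then $f_{\Lambda (D)}$ is of the
form~\eqref{form_A} \textup{(}of the form~\eqref{form_B}\textup{)} if
and only if $S$ is a disc \textup{(}an annulus,
respectively\textup{)}, all inner cells are triangles, and $q_B \leq
p_B$ for each boundary component $B$.
\end{proposition}

\begin{proof}
By~\eqref{eq_f}, either form forces the inner cells to be triangles.
Assume that they are, and that there are $m$ of them. There are as
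many marked points as boundary segments, so the Euler characteristic
$\chi (S)$ is the number of cells minus the number of arcs. Each arc
accounts for two sides. Hence the cell of a segment $s$ contributes
$2 - (\ell (s) + 1)$ to $2 \chi (S)$, an inner triangle contributes
$2 - 3$, and
\[
2 \chi (S) = \sum_B (p_B - q_B) - m.
\]
So~\eqref{form_A} says that there is one boundary component and $\chi
(S) = 1$; in this case $p_B - q_B = m + 2 > 0$. Similarly,
\eqref{form_B} says that there are two boundary components, both with
$q_B \leq p_B$, and $\chi (S) = 0$. The classification of surfaces
completes the proof.
\end{proof}

\section{Cluster tilted algebras and the main results}
\label{section_cluster}

The cluster tilted algebras of type $Q$, for an acyclic quiver $Q$,
are the endomorphism algebras of the cluster tilting objects in the
cluster category of $Q$~\cite{BMR}. We use them only through the next
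theorem~\cite[Theorems~3.3 and~1.1]{ABCP}; the case of the disc goes
back to~\cite{CCS}. In it, the algebra of a triangulation is defined
by the same arrows and relations as in Section~\ref{section_gentle}.

\begin{theorem} \label{theorem_ABCP}
The gentle cluster tilted algebras are those of types $\bbA$ and
$\tilde{\bbA}$. Those of type $\bbA$ \textup{(}of type
$\tilde{\bbA}$\textup{)} are precisely the algebras of the
triangulations of a disc \textup{(}an annulus, respectively\textup{)}
with marked points on the boundary.
\end{theorem}

A triangulation may contain triangles with two boundary segments.
Forgetting the marked point between these segments turns such a
triangle into a digon, that is, a cell whose segment has weight $0$.
This can be reversed and does not affect the algebra, so we may
restate the second assertion as follows.

\begin{corollary} \label{corollary_cluster}
The cluster tilted algebras of type $\bbA$ \textup{(}of type
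$\tilde{\bbA}$\textup{)} are precisely the algebras $\Lambda (D)$,
where $D$ is a dissection of a disc \textup{(}an annulus,
respectively\textup{)} in which all inner cells are triangles and all
weights are at most $1$.
\end{corollary}

We can now state the results of Bobi\'nski and Buan.

\begin{maintheorem} \label{main_A}
The derived equivalence class of a gentle algebra $\Lambda$ contains
a cluster tilted algebra of type $\bbA$ if and only if $f_\Lambda$ is
of the form~\eqref{form_A}.
\end{maintheorem}

\begin{maintheorem} \label{main_B}
The derived equivalence class of a gentle algebra $\Lambda$ contains
a cluster tilted algebra of type $\tilde{\bbA}$ if and only if
$f_\Lambda$ is of the form~\eqref{form_B}.
\end{maintheorem}

An algebra derived equivalent to a gentle one is
gentle~\cite[Corollary~1.2]{SZ}. Together with
Theorem~\ref{theorem_ABCP}, the two theorems therefore give the full
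classification.

\begin{maincorollary} \label{main_C}
For an algebra $\Lambda$ the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is derived equivalent to a gentle cluster tilted
algebra;
\item $\Lambda$ is gentle and derived equivalent to a cluster tilted
algebra;
\item $\Lambda$ is gentle and $f_\Lambda$ is of the
form~\eqref{form_A} or~\eqref{form_B}.
\end{enumerate}
\end{maincorollary}

\begin{maintheorem} \label{main_D}
For algebras $\Lambda$ and $\Lambda'$ satisfying the conditions of
Corollary~\ref{main_C}, derived equivalence, BB-equivalence and the
equality $f_\Lambda = f_{\Lambda'}$ all imply one another.
\end{maintheorem}

The last result concerns the Gorenstein dimension $\Gdim \Lambda$.
This is the injective dimension of $\Lambda$, which for a gentle
algebra is finite and the same on both sides~\cite{GR}.

\begin{maintheorem} \label{main_E}
Among the algebras $\Lambda$ satisfying the conditions of
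Corollary~\ref{main_C}, the cluster tilted ones are exactly those
with $\Gdim \Lambda \leq 1$.
\end{maintheorem}

\section{Proof of Theorems~\ref{main_A} and~\ref{main_B}}
\label{section_AB}

Let $D$ be a dissection of a disc or an annulus $S$ whose inner cells
are triangles. Any two marked points are joined by a chain of arcs,
since a boundary segment can be bypassed along the other sides of its
cell. So if $S$ is an annulus, then we may fix an arc $c$ of $D$
joining the two boundary components, which we call the \emph{bridge}.
It will never be moved. Let $\Pi$ be the disc obtained by cutting $S$
along $c$, and call a marked point \emph{free} if it is not an
endpoint of $c$. If $S$ is a disc, then we put $\Pi := S$ and call
all marked points free.

\begin{lemma} \label{lemma_corner}
No cell has two corners at the same free point.
\end{lemma}

\begin{proof}
Every arc other than the bridge separates the disc $\Pi$. So $\Pi$ is
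glued from the cells in the pattern of a tree, and the vertices of
each cell stay distinct in $\Pi$. Passing from $\Pi$ to $S$
identifies vertices only at the endpoints of the bridge.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma} \label{lemma_transfer}
Let $s$ and $s'$ be the two boundary segments at a free point $v$. If
$\ell (s) > 0$, then there is a sequence of moves, fixing the bridge,
which lowers $\ell (s)$ by $1$, raises $\ell (s')$ by $1$, and
preserves all other weights.
\end{lemma}

\begin{proof}
We use induction on the number of ends at $v$. Reversing the
orientation if necessary, we may assume that the cell $F$ of $s$ is
the first cell at $v$. Let $x$ be the first arc at $v$, leading to
$v_1$, and let $G$ be the cell on its other side. Then $x$ is not the
bridge, and $G \neq F$ by Lemma~\ref{lemma_corner}. Since $\ell (s) >
0$, the next side $y$ of $F$, from $v_1$ to $v_2$, is an arc. It
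follows $x$ at $v_1$.

If there is no other end at $v$, then $s'$ is a side of $G$, and the
rotation (R2) of $x$ does what is required. Otherwise $x$ is followed
at $v$ by a side $z$ of $G$, leading to $u$, and we apply (R1). This
preserves the weights and replaces $x$ by an arc from $u$ to $v_2$.
Lemma~\ref{lemma_corner}, applied to $G$ and to $F$, gives $u \neq v$
and $v_2 \neq v$. So the number of ends at $v$ has dropped.
\end{proof}

\begin{proposition} \label{prop_weights}
By moves fixing the bridge, the weights of $D$ can be changed into
any non-negative integers which have the same sum $q_B$ on each
boundary component $B$.
\end{proposition}

\begin{proof}
At most one marked point of $B$ is not free. So the segments of $B$
form a row in which any two neighbours share a free point, and
Lemma~\ref{lemma_transfer} moves units of weight along this row in
either direction.
\end{proof}

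Now let $\Lambda$ be a gentle algebra. If it is derived equivalent to
a cluster tilted algebra of type $\bbA$ or $\tilde{\bbA}$, then by
Theorem~\ref{theorem_AAG} we have $f_\Lambda = f_{\Lambda (D)}$ for a
dissection $D$ as in Corollary~\ref{corollary_cluster}. All weights
of $D$ are at most $1$, so $q_B \leq p_B$ for each $B$. By
Proposition~\ref{prop_forms}, $f_\Lambda$ is of the
form~\eqref{form_A} or~\eqref{form_B}, respectively.

Conversely, let $f_\Lambda$ be of the form~\eqref{form_A}
or~\eqref{form_B}, and write $\Lambda \simeq \Lambda (D)$. By
Proposition~\ref{prop_forms}, $D$ is a dissection of a disc or an
annulus, respectively, its inner cells are triangles, and $q_B \leq
p_B$ for each $B$. By Proposition~\ref{prop_weights}, a sequence of
moves makes all weights equal to $0$ or $1$. By
Corollary~\ref{corollary_cluster}, $\Lambda$ is therefore
BB-equivalent, and so derived equivalent, to a cluster tilted algebra
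of type $\bbA$ or $\tilde{\bbA}$, respectively. This proves both
theorems. \qed

\section{Proof of Theorem~\ref{main_D}} \label{section_D}

We adapt the classical proof that any two triangulations of a polygon
are connected by flips. By a polygon in $S$ we mean a union of cells
glued in the pattern of a tree; its sides are arcs or boundary
segments, and may be identified in $S$.

\begin{lemma} \label{lemma_flips}
Let $D$ and $D'$ be dissections whose inner cells are triangles. If
they agree outside a polygon $\Omega$ and both triangulate $\Omega$,
then they are connected by moves.
\end{lemma}

\begin{proof}
We use induction on the number of sides of $\Omega$, the case of a
triangle being trivial. Some triangle of $D$ shares two sides with
$\Omega$, so not all sides of $\Omega$ are boundary segments. Hence
we can choose sides $s$ and $s'$ of $\Omega$, meeting at a vertex
$v$, such that $s'$ is an arc, and $s$ is a boundary segment if any
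side of $\Omega$ is.

Suppose that $D$ contains a diagonal of $\Omega$ at $v$, and let $x$
be the one nearest to $s$. Let $F$ be the triangle with sides $s$,
$x$ and $y$, let $G$ be the other triangle at $x$, and let $z$ be the
second side of $G$ at $v$. Then $z$ is a diagonal or $s'$, so it is
an arc. The side $y$ is an arc as well: either $s$ is the only
boundary segment of $F$, or $\Omega$ has no boundary segments. Thus
(R1) or its mirror image replaces $x$ by the other diagonal of $F
\cup G$, which avoids the vertex $v$ of $\Omega$.

Repeating this in $D$ and in $D'$, we may assume that both contain
the triangle with sides $s$ and $s'$. We remove it from $\Omega$ and
apply the induction hypothesis.
\end{proof}

BB-equivalence implies derived equivalence, which implies $f_\Lambda
= f_{\Lambda'}$ by Theorem~\ref{theorem_AAG}. It remains to assume
$f_\Lambda = f_{\Lambda'}$ and to connect by moves dissections $D$
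and $D'$ with $\Lambda \simeq \Lambda (D)$ and $\Lambda' \simeq
\Lambda (D')$.

By Proposition~\ref{prop_forms} and~\eqref{eq_f}, the two surfaces
are both discs or both annuli, all inner cells are triangles, and the
boundary components can be matched so that the numbers $q_B \leq p_B$
agree. For an annulus, the sides of $\Pi$ are, in cyclic order, a
copy of the bridge, the segments of one boundary component, the other
copy of the bridge, and the segments of the other component. So in
both cases we may identify the two oriented marked surfaces, together
with their bridges.

By Proposition~\ref{prop_weights} we may assume that $D$ and $D'$
have the same weights, all equal to $0$ or $1$. Then they have the
same digons, and all their other cells are triangles. If $S$ is a
disc with two marked points, then $q_B = 0$ and both dissections
consist of a single arc. Otherwise removing the digons from $\Pi$
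leaves a polygon $\Omega$ triangulated by both $D$ and $D'$, and
Lemma~\ref{lemma_flips} applies. \qed

\section{Proof of Theorem~\ref{main_E}} \label{section_E}

Geiss and Reiten~\cite[Theorem~3.4]{GR} have computed the Gorenstein
dimension of a gentle algebra from the lengths of its forbidden
threads. In our terms their result reads as follows.

\begin{theorem}
Let $n$ be the largest weight of a dissection $D$. Then $\Gdim
\Lambda (D) = n$ if $n > 0$, and $\Gdim \Lambda (D) \leq 1$ if $n =
0$.
\end{theorem}

Thus $\Gdim \Lambda (D) \leq 1$ exactly when all weights are at most
$1$. By Theorem~\ref{theorem_ABCP} and
Corollary~\ref{corollary_cluster}, every gentle cluster tilted
algebra comes from a dissection with this property. Conversely, let
$\Lambda \simeq \Lambda (D)$ satisfy the conditions of
Corollary~\ref{main_C}. By Proposition~\ref{prop_forms}, $D$ is a
dissection of a disc or an annulus whose inner cells are triangles.
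If $\Gdim \Lambda \leq 1$, then all its weights are at most $1$, and
$\Lambda$ is cluster tilted by Corollary~\ref{corollary_cluster}.
\qed

\end{document}
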